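\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sr}{\mathrm{S}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Zr}{\mathrm{Z}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\di}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\End}{End}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
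\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{On the symmetrization of argument shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Molev and Yakimova conjectured that for every simple Lie algebra $\g$ the quantum
Mishchenko--Fomenko subalgebra of $\U(\g)$ is generated by the symmetrized argument
shifts of suitably chosen basic invariants. This was known for the classical types
and for $G_2$. We decide the four remaining cases: the conjecture is true for $E_6$
and $E_7$, and it is false for $F_4$ and $E_8$. A related conjecture of Yakimova has
the same answer. The proofs rest on an exact formula for the commutator of a quadratic
Hamiltonian with the iterated quasi-derivatives of a central element.
\end{abstract}

\section{Introduction}\label{sec:int}

Let $\g$ be a complex simple Lie algebra of rank $n$ with adjoint group $G$. We identify
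$\g^*$ with $\g$ by means of the invariant form $(\ ,\ )$ for which the long roots have
square length $2$. The algebra of invariants $\Sr(\g)^{\g}$ is freely generated by $n$
homogeneous elements. We call any such elements \emph{basic invariants} and denote their
degrees by $d_1,\dots,d_n$.

For $\mu\in\g$ let $\di_\mu$ be the derivation of $\Sr(\g)$ which takes $a\in\g$ to
$(\mu,a)$. The \emph{argument shifts} $\di_\mu^{\,p}H$, with $H\in\Sr(\g)^{\g}$ and
$p\geqslant0$, generate the Poisson commutative \emph{Mishchenko--Fomenko subalgebra}
$\overline\Ac_\mu$ \cite{mf}. Vinberg \cite{v} asked for a commutative subalgebra of
$\U(\g)$ with associated graded algebra $\overline\Ac_\mu$. For classical $\g$ and regular
semisimple $\mu$ one was found by Nazarov and Olshanski \cite{no}. For general $\g$,
Rybnikov \cite{r06} and Feigin, Frenkel and Toledano Laredo \cite{fft} defined a
commutative subalgebra $\Ac_\mu\subset\U(\g)$ as an image of the center of the affine
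vertex algebra at the critical level. They proved that $\gr\Ac_\mu=\overline\Ac_\mu$
whenever $\mu$ is regular.

The most direct way to lift the shifts to $\U(\g)$ is to apply the symmetrization map
$\varpi:\Sr(\g)\to\U(\g)$. Tarasov \cite{t} showed that this produces commuting elements
for $\gl_N$, if one starts from the coefficients of the characteristic polynomial. The
choice of invariants matters here, because $\varpi$ is not multiplicative. Molev and
Yakimova proposed that a good choice is always available.

\begin{conj}[{\cite[Conjecture~3.3]{my}}]\label{conj:my}
There exist free generators $H_1,\dots,H_n$ of $\Sr(\g)^{\g}$ such that, for every $\mu$,
the elements $\varpi(\di_\mu^{\,p}H_i)$ generate $\Ac_\mu$.
\end{conj}

They proved this for all classical types \cite[Sec.~3]{my}, and Yakimova proved it for
$G_2$ \cite[Proposition~8.1]{y}. Her work is based on the linear map
\begin{equation}\label{mapm}
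\mathsf m:\Sr^k(\g)\to\so(\g)\otimes\Sr^{k-3}(\g),\qquad
a^k\mapsto(\ad a)^3\otimes a^{k-3},
\end{equation}
whose target contains $\Sr^{k-2}(\g)$ through $a^{k-2}\mapsto\ad a\otimes a^{k-3}$. She
constructed a Segal--Sugawara vector from each invariant $H$ of degree $k$ such that
\begin{equation}\label{prop-y}
\mathsf m^d(H)\in\Sr(\g)\qquad\text{for all}\quad 1\leqslant d<k/2,
\end{equation}
and conjectured that every exceptional Lie algebra has basic invariants with this
property \cite[Introduction]{y}. To our knowledge, both conjectures have remained open for
$F_4$, $E_6$, $E_7$ and $E_8$. We settle them.

\begin{thm}\label{thm:main}
Conjecture~\ref{conj:my} is true in types $E_6$ and $E_7$ and false in types $F_4$ and
$E_8$. The same holds for the existence of basic invariants with property
\eqref{prop-y}.
\end{thm}

Thus Conjecture~\ref{conj:my} holds for a simple Lie algebra if and only if its type is
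neither $F_4$ nor $E_8$. In types $E_6$ and $E_7$ the required invariants are the moments
of the compact orbit of a minuscule coweight; see Theorem~\ref{thm:pos}. In types $F_4$
and $E_8$ the symmetrized shifts of basic invariants do not even commute with each other.
This happens for every choice of basic invariants and every regular semisimple $\mu$; see
Corollary~\ref{cor:neg}.

Our approach comes from the quantum argument shift method of Ikeda, Molev and Sharygin
\cite{ims}, which continues the work \cite{is}. There $\di_\mu$ is replaced by an operator
$\tr\mu D$ on the enveloping algebra of a classical Lie algebra. The entries of the matrix
$D$ are the \emph{quasi-derivations} of \cite{gps} and \cite{ms}, and they obey the
\emph{quantum Leibniz rule}
\begin{equation}\label{qlr}
D(uv)=(Du)v+u(Dv)-(Du)(Dv).
\end{equation}
The operator is applied repeatedly to a central element. The rule \eqref{qlr} is then used
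to compare the result with certain quadratic elements $T_h$, whose centralizer is $\Ac_\mu$
for generic $\mu$ by a theorem of Rybnikov \cite{r05}.

The link with Conjecture~\ref{conj:my} is that $\varpi\,\di_\mu\,\varpi^{-1}$ is an operator
of the same kind, with $D$ replaced by $\log(1-D)$. In Sec.~\ref{sec:qd} we treat both
operators at once, for any simple $\g$, and compute the commutators with $T_h$ exactly. A
single obstruction turns out to control all the iterates. For the symmetrization map its
leading term is a component of Yakimova's map \eqref{mapm}. We show that the obstruction
vanishes on suitable basic invariants in Sec.~\ref{sec:E67}, and that no such invariants
exist in the cases of Sec.~\ref{sec:F4E8}. As a by-product, the description of generators
of $\Ac_\mu$ by quasi-derivations, given in \cite{ims} for the classical types, extends to
$E_6$ and $E_7$ and cannot be extended to $F_4$ or $E_8$.

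\section{Quasi-derivations in arbitrary type}\label{sec:qd}

Let $\Oc$ be the algebra of formal power series on $\g$. We write $A$ for the variable and
set $X=\ad A$. The pairing
\[
\langle a^m,f\rangle=\frac{d^m}{ds^m}f(sa)\Big|_{s=0},\qquad a\in\g,\quad f\in\Oc,
\]
identifies $\Oc$ with the algebra dual to the coalgebra $\U(\g)$. Each $f\in\Oc$ defines
the operator $D_f=(f\otimes1)\Delta$ on $\U(\g)$, so that
$\langle D_fu,f'\rangle=\langle u,ff'\rangle$. These operators commute, and
\begin{equation}\label{dsym}
D_f\circ\varpi=\varpi\circ f(\di).
\end{equation}
Here $f(\di)$ is the differential operator with constant coefficients on $\Sr(\g)$ given,
for $f$ homogeneous of degree $j\leqslant m$, by
\begin{equation}\label{fdi}
f(\di)\,a^m=\frac{m!}{(m-j)!}\,f(a)\,a^{m-j}.
\end{equation}
In particular, the linear function $(\mu,A)$ corresponds to $\di_\mu$.

Let $\pi$ be a nontrivial finite-dimensional representation of $\g$. The entries of
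$1-e^{\pi(A)}$ give a matrix $D$ of operators on $\U(\g)$. Since
$\langle u,e^{\pi(A)}\rangle=\pi(u)$, the map $1-D=(\pi\otimes1)\Delta$ is an algebra
homomorphism. This is exactly the rule \eqref{qlr}. The quasi-derivations of \cite{ims}
arise from the representation $\pi(a)=-a^t$ of a classical matrix Lie algebra.

For $b\in\g$ let $L_b$ and $R_b$ be the derivations of $\Oc$ transposed to left and right
multiplication by $b$. Take $\pi=\ad$ and let one of the factors in \eqref{qlr} be $b$.
This gives $L_be^X=(\ad b)\,e^X$ and $R_be^X=e^X\ad b$. By the formula for the differential
of the exponential map,
\[
L_bA=\frac{X}{e^X-1}\,b\qquad\text{and}\qquad R_bA=\frac{X}{1-e^{-X}}\,b.
\]
Hence the derivations $\delta_b=L_b-R_b$ and $\sigma_b=L_b+R_b$ satisfy
\begin{equation}\label{desi}
\delta_bA=[b,A],\qquad \sigma_bA=\chi(X)\,b,
\end{equation}
where
\[
\chi(X)=X\coth\frac X2=2+\frac{X^2}{6}-\frac{X^4}{360}+\cdots.
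\]

\begin{defin}\label{def:shift}
Let $\vp\in\g\otimes\Oc$ be a $G$-equivariant series of the form
$\vp=A+{}$terms of higher degree. The \emph{shift operator} associated with $\vp$ is
$D_\mu=D_{(\mu,\vp)}$, where $\mu\in\g$.
\qed
\end{defin}

Every shift operator lowers the filtration degree by one and induces $\di_\mu$ on
$\gr\U(\g)$. We have two examples in mind. The operator $\tr\pi(\mu)D$ is a nonzero multiple
of a shift operator. The choice $\vp=A$ gives $\varpi\,\di_\mu\,\varpi^{-1}$, which is
proportional to $\tr\pi(\mu)\log(1-D)$. For this choice
\begin{equation}\label{symsh}
D_\mu^{\,p}\,\varpi(H)=\varpi(\di_\mu^{\,p}H).
\end{equation}

Fix $\vp$ and let $J\in\End\g\otimes\Oc$ be its Jacobian matrix. Equivariance means that
$\delta_b\vp=[b,\vp]$, and it implies $\delta_bJ=[\ad b,J]$. The first relation says that
$JX=\ad\vp$. Putting $b=A$ in the second, we find that $J$ commutes with $X$. Thus
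\begin{equation}\label{jx}
XJ=JX=\ad\vp.
\end{equation}
For $\mu,h\in\g$ introduce the series
\begin{equation}\label{psi}
\psi_{\mu,h}=(\mu,\Psi h),\qquad\text{where}\quad\Psi=X\,\chi(X)\,J^2.
\end{equation}

Now fix a Cartan subalgebra $\h$ and root vectors with $(e_\al,e_{-\al})=1$. For regular
$\mu\in\h$ and any $h\in\h$ set
\[
T_h=\sum_\al\frac{\al(h)}{\al(\mu)}\,e_\al e_{-\al},
\]
where $\al$ runs over all roots. We write $\Zr(\g)$ for the center of $\U(\g)$.

\begin{thm}\label{thm:comm}
Let $\mu\in\h$ be regular, $h\in\h$ and $z\in\Zr(\g)$. Then $[T_h,D_\mu z]=0$, and
\begin{equation}\label{comm}
[T_h,D_\mu^{\,p}z]=p(p-1)\,D_\mu^{\,p-2}D_{\psi_{\mu,h}}z\qquad\text{for}\quad p\geqslant2.
\end{equation}
\end{thm}

\begin{proof}
Put $q=(\mu,\vp)$ and $u=e^{tD_\mu}z$. Then $u$ is a polynomial in $t$, and
$\langle u,f\rangle=\langle z,e^{tq}f\rangle$. Since $z$ is central, it vanishes on
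$\delta_b(e^{tq}f)$ for all $b\in\g$ and $f\in\Oc$. We have
$\delta_bq=-(b,[\mu,\vp])$, so
\begin{equation}\label{parts}
\langle u,\delta_bf\rangle=t\,\big\langle u,(b,[\mu,\vp])\,f\big\rangle.
\end{equation}

Let $B\in\End\g$ act as zero on $\h$ and as $\al(h)/\al(\mu)$ on the root space $\g_\al$.
This operator is symmetric and $B\ad\mu=\ad h$. For an orthonormal basis $\{x_a\}$ of $\g$
we have $T_h=\sum_ax_a\cdot Bx_a$, and the symmetry of $B$ gives
\[
[T_h,u]=\sum_a\big(x_a\,[Bx_a,u]+[Bx_a,u]\,x_a\big).
\]
Pair this with $f$ and use \eqref{parts}:
\[
\big\langle[T_h,u],f\big\rangle=\sum_a\langle u,\delta_{Bx_a}\sigma_{x_a}f\rangle
=t\sum_a\big\langle u,(x_a,[h,\vp])\,\sigma_{x_a}f\big\rangle.
\]
Set $M=\chi(X)J$ and $\zeta=Mh$. By \eqref{desi} and \eqref{jx}, the derivation
$\sum_a(x_a,[h,\vp])\,\sigma_{x_a}$ takes $A$ to
\[
\chi(X)[h,\vp]=-X\zeta=[\zeta,A].
\]
It therefore equals $\sum_a\zeta_a\,\delta_{x_a}$, where $\zeta_a=(x_a,\zeta)$. Applying
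\eqref{parts} once more, now to the series $\zeta_af$, we obtain
\begin{equation}\label{twoterms}
\big\langle[T_h,u],f\big\rangle
=t^2\big\langle u,(\zeta,[\mu,\vp])\,f\big\rangle
-t\,\Big\langle u,\Big(\sum_a\delta_{x_a}\zeta_a\Big)f\Big\rangle.
\end{equation}
In the first term, $(\zeta,[\mu,\vp])=(\mu,[\vp,\zeta])=\psi_{\mu,h}$.

We claim that the second term is zero. Since $\delta_bM=[\ad b,M]$, we have
\[
\sum_a\delta_{x_a}\zeta_a=\sum_a\big(x_a,[x_a,Mh]-M[x_a,h]\big)=\tr(M\ad h).
\]
The homogeneous components of $\tr(M\ad b)$ are $G$-invariant polynomials in the pair
$(A,b)$. So it is enough to show that they vanish for $A\in\h$ and $b\in\g$. For $A\in\h$
the operator $M$ commutes with the maximal torus, so it preserves $\h$ and each $\g_\al$.
By \eqref{jx} it acts on $\g_\al$ as the scalar
$M_\al=\chi(\al(A))\,\al(\vp)/\al(A)$, and $M_{-\al}=M_\al$. If $b_0$ is the
$\h$-component of $b$, then $\tr(M\ad b)=\sum_\al M_\al\,\al(b_0)=0$, as claimed.

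Now \eqref{twoterms} reads $[T_h,e^{tD_\mu}z]=t^2e^{tD_\mu}D_{\psi_{\mu,h}}z$. It remains to
compare the coefficients of $t^p$.
\end{proof}

\begin{remark}\label{rem:gl}
The proof works without change for $\gl_N$ with the trace form. The operator $\tr\mu D$ of
\cite{ims} corresponds to $\vp=1-e^{-A}$. A calculation for diagonal $A$ gives
$\Psi=-\ad e^{-2A}$, so that $\psi_{\mu,h}=0$ whenever $[\mu,h]=0$. This recovers the
relations $[T_h,D_\mu^{\,p}z]=0$ which underlie \cite[Theorem~1.1]{ims}.
\qed
\end{remark}

To pass from \eqref{comm} to the algebra $\Ac_\mu$ we use the following known facts.
\begin{itemize}
\item[(A1)] We have $\Ac_{g\mu}=g\,\Ac_\mu$ for $g\in G$. There are elements
$S_{i,p}(\mu)\in\U(\g)$, with $1\leqslant i\leqslant n$ and $0\leqslant p<d_i$, which
depend polynomially on $\mu$ and generate $\Ac_\mu$ for every $\mu$. The degree of
$S_{i,p}(\mu)$ is at most $d_i-p$, and its image in $\Sr^{d_i-p}(\g)$ is the $p$-th shift
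of a fixed basic invariant of degree $d_i$.
\item[(A2)] If $\mu$ is regular and $H_1,\dots,H_n$ are any basic invariants, then the
shifts $\di_\mu^{\,p}H_i$ with $0\leqslant p<d_i$ freely generate $\overline\Ac_\mu$, and
$\gr\Ac_\mu=\overline\Ac_\mu$.
\item[(A3)] If $\mu\in\h$ is regular, then $\Ac_\mu$ contains $\h$ and all $T_h$. For $\mu$
in a Zariski dense subset of $\h$, the algebra $\Ac_\mu$ is the centralizer of these
elements in $\U(\g)$.
\end{itemize}
For (A1), (A2) and the first part of (A3) see \cite{fft}, \cite{r06} and
\cite[Ch.~9]{mbook}. The second part of (A3) is proved in \cite{r05} for
$\overline\Ac_\mu$, and it follows for $\Ac_\mu$ by taking symbols and using (A2).

\begin{prop}\label{prop:crit}
Let $D_\mu$ be a shift operator.
\begin{itemize}
\item[\rm(i)] For all $z\in\Zr(\g)$ and $\mu\in\g$ we have $D_\mu z\in\Ac_\mu$.
\item[\rm(ii)] Suppose that $z\in\Zr(\g)$ satisfies $D_{\psi_{\mu,h}}z=0$ for all
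$\mu,h\in\h$. Then $D_\mu^{\,p}z\in\Ac_\mu$ for all $\mu\in\g$ and $p\geqslant0$.
\item[\rm(iii)] Suppose that $z_1,\dots,z_n$ satisfy the assumption of {\rm(ii)} and that
their symbols are basic invariants. Then the elements $D_\mu^{\,p}z_i$ with
$0\leqslant p<d_i$ generate $\Ac_\mu$ for every $\mu\in\g$. They are algebraically
independent if $\mu$ is regular.
\end{itemize}
\end{prop}

\begin{proof}
Consider the element $u(\mu)=D_\mu^{\,p}z$ from (i) or (ii). It depends polynomially and
equivariantly on $\mu$, so it commutes with $\h$ when $\mu\in\h$. By
Theorem~\ref{thm:comm} and (A3), it lies in $\Ac_\mu$ for $\mu$ in a dense subset of $\h$.
By equivariance, the same is true on a dense subset of $\g$.

Let $\U_d$ be a term of the filtration of $\U(\g)$ containing all $u(\mu)$, and give
$S_{i,p}$ the weight $d_i-p$. By (A1) and (A2), for every regular $\mu$ the monomials of
weight at most $d$ in the $S_{i,p}(\mu)$ form a basis of $\Ac_\mu\cap\U_d$. These spaces
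thus form a subbundle of the trivial bundle with fiber $\U_d$ over the regular set, and
$u$ is a section of this subbundle. The coordinates of $u$ in the monomial basis are
regular functions on the regular set. Its complement in $\g$ has codimension three
\cite{k63}, so the coordinates are polynomials on $\g$. The resulting expression for
$u(\mu)$ through the $S_{i,p}(\mu)$ is then valid for all $\mu$. This proves (i) and (ii).

In (iii), for regular $\mu$ the symbols of the elements $D_\mu^{\,p}z_i\in\Ac_\mu$ freely
generate $\gr\Ac_\mu$ by (A2). Hence the monomials in these elements give another basis of
each space $\Ac_\mu\cap\U_d$. The argument above now expresses every $S_{i,p}(\mu)$ through
them, with coefficients polynomial in $\mu$. The claim follows from (A1).
\end{proof}

\section{Shifts in types $E_6$ and $E_7$}\label{sec:E67}

Let $\g$ be of type $E_n$ with $n=6$ or $7$. We number the simple roots as in \cite{b}:
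the nodes $1,3,4,\dots,n$ form a chain, and the node $2$ is joined to the node $4$. The
degrees of the basic invariants are
\[
2,5,6,8,9,12\qquad\text{and}\qquad2,6,8,10,12,14,18,
\]
respectively. We identify $\h^*$ with $\h$ and let $\om\in\h$ be the $n$-th fundamental
weight. It is minuscule, so the eigenvalues of $\ad\om$ are $0$ and $\pm1$. Let $K$ be a
maximal compact subgroup of $G$ containing the compact torus with complexified Lie algebra
$\h$, and set
\begin{equation}\label{hm}
H_{(m)}=\int_K\big(\Ad k\cdot\om\big)^m\,dk\ \in\Sr^m(\g)^{\g}.
\end{equation}

\begin{thm}\label{thm:pos}
The elements $H_{(d_1)},\dots,H_{(d_n)}$ are basic invariants. For any shift operator and
every $\mu\in\g$, the elements
\[
D_\mu^{\,p}\,\varpi(H_{(d_i)}),\qquad i=1,\dots,n,\quad p=0,\dots,d_i-1,
\]
generate $\Ac_\mu$, and they are algebraically independent if $\mu$ is regular. In
particular, this holds for the symmetrized shifts $\varpi(\di_\mu^{\,p}H_{(d_i)})$.
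\end{thm}

\begin{proof}
We first check that the obstruction vanishes. Let $a\in G\om$ and substitute $A=sa$, where
$s$ is a formal variable. The centralizer of $a$ in $G$ is a Levi subgroup of a maximal
parabolic subgroup, and its fixed vectors in $\g$ are the multiples of $a$. Hence
$\vp(sa)=c(s)\,a$ for a scalar series $c(s)=s+\cdots$. By \eqref{jx}, $J$ acts as $c(s)/s$
on the image of $\ad a$. The eigenvalues of $\ad a$ are $0,\pm1$ and the series $\chi$ is
even, so
\[
\Psi(sa)=\frac{\chi(s)\,c(s)^2}{s}\,\ad a.
\]
For $\mu,h\in\h$ we have $(\mu,[a,h])=0$. Thus all homogeneous components of
$\psi_{\mu,h}$ vanish on $G\om$. By \eqref{dsym} and \eqref{fdi},
\[
D_{\psi_{\mu,h}}\varpi(H_{(m)})=0\qquad\text{for all}\quad m.
\]

In view of Proposition~\ref{prop:crit}(iii) and \eqref{symsh}, it remains to prove that the
$H_{(d_i)}$ are basic invariants. The degrees are distinct, so it suffices to show that
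$H_{(d_i)}$ is not a polynomial in invariants of lower degree. Such a polynomial has zero
differential at every nilpotent element. We will show that the differential of
$H_{(d_i)}$ at a principal nilpotent element is nonzero.

Write the sum of the positive roots as $2\rho=\sum_ir_i\al_i$. The elements
\[
e_+=\sum_ir_i\,e_{\al_i},\qquad2\rho,\qquad e_-=\sum_ie_{-\al_i}
\]
form a principal $\mathfrak{sl}_2$-triple. Let $V$ be the irreducible module with highest
weight $\om$. Its weights form the orbit $W\om$ of the Weyl group and have multiplicity
one. Let $v$ be a highest vector, and let $\xi\in V^*$ be a nonzero functional which
vanishes on all weight spaces except the lowest one. Put $N=(\om,2\rho)$. This is the
number of roots $\al$ with $(\al,\om)=1$, and it is also the height of the difference
between the highest and the lowest weights. Note that $\xi(e_-^Nv)\ne0$. Let $\mathfrak b$
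be the Borel subalgebra spanned by $\h$ and the positive root vectors.

\begin{lem}\label{lem:matel}
Regard $H_{(m)}$ as a function on $\g$. On $e_-+\mathfrak b$ it equals the function
$y\mapsto\xi(y^{N+m}v)$ multiplied by a nonzero constant.
\end{lem}

\begin{proof}
The function $y\mapsto\xi(y^rv)$ is invariant under the unipotent radical of the Borel
subgroup, since this group fixes $v$ and $\xi$. By Kostant's theorem \cite{k63},
\cite[Sec.~1]{k78}, every polynomial on $e_-+\mathfrak b$ with this invariance is the
restriction of a unique $G$-invariant polynomial on $\g$. Denote this polynomial by $F_r$.
For $x\in\h$ we have
\[
F_r(x)=F_r(e_-+x)=\xi\big((e_-+x)^rv\big).
\]

If $x\in\h$ is regular, then $e_-+x$ is conjugate to $x$ by an element of the opposite
unipotent group, and this element is a regular function of $x$. Therefore
\begin{equation}\label{fr}
F_r(x)=\sum_{\la\in W\om}a_\la(x)\,(\la,x)^r,
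\end{equation}
where the $a_\la$ are independent of $r$ and regular off the root hyperplanes. For generic
$x$ the numbers $(\la,x)$ are distinct, so \eqref{fr} determines the $a_\la$. Hence
$a_{w\la}(wx)=a_\la(x)$ for $w\in W$, and Lagrange interpolation gives
\[
a_\om(x)=\xi\Big(\prod_{\la\ne\om}\frac{e_-+x-(\la,x)}{(\om-\la,x)}\ v\Big).
\]
This function is homogeneous of degree $-N$. All weights have the same length, so
$\om-\la$ is a nonzero multiple of a root $\al$ only if $\la=s_\al\om$ and
$(\al,\om)=\pm1$. Thus, with the notation
\[
\Pi_\la(x)=\prod_{(\al,\la)=1}\al(x),
\]
the product $a_\om\Pi_\om$ has no poles. It has degree zero, so it is a constant $c_1$.
Then $a_\la=c_1/\Pi_\la$ for all $\la$, and $c_1\ne0$ because $F_N\ne0$.

On the other hand, the Harish-Chandra--Duistermaat--Heckman formula \cite[Sec.~7.5]{bgv}
states that for regular $x\in\h$
\begin{equation}\label{dh}
\int_Ke^{(\Ad k\cdot\om,\,x)}\,dk=c_2\sum_{\la\in W\om}\frac{e^{(\la,x)}}{\Pi_\la(x)},
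\qquad c_2\ne0.
\end{equation}
Taking the components of degree $m$ and comparing with \eqref{fr}, we see that $H_{(m)}$
is a nonzero multiple of $F_{N+m}$ on $\h$, and hence on $\g$.
\end{proof}

Now let $m$ be one of the degrees $d_i$. Since $m-1$ is an exponent of $\g$, there is a
nonzero $b\in\mathfrak b$ with $[e_+,b]=0$ and $[2\rho,b]=2(m-1)\,b$. By the lemma, the
derivative of $H_{(m)}$ at $e_-$ in the direction $b$ is a nonzero multiple of
\begin{equation}\label{deriv}
\sum_{i+j=N+m-1}\xi\big(e_-^i\,b\,e_-^j\,v\big).
\end{equation}
Decompose $V=V'\oplus V''$ as an $\mathfrak{sl}_2$-module, where $V'$ is the submodule of
dimension $N+1$ generated by $v$. Then $\xi$ vanishes on $V''$. For $y\in\g$ let
$y'\in\End V'$ be the action of $y$ followed by the projection onto $V'$. The map
$y\mapsto y'$ is $\mathfrak{sl}_2$-equivariant, so $b'=c_3\,e_+^{m-1}$ on $V'$ for some
constant $c_3$. We may replace $b$ by $b'$ in \eqref{deriv}.

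Suppose that $b'\ne0$. Then $c_3\ne0$ and $m-1\leqslant N$. Since
$e_+e_-^jv=j(N-j+1)\,e_-^{j-1}v$, each term of \eqref{deriv} is a nonnegative multiple of
$c_3\,\xi(e_-^Nv)$, and the term with $j=m-1$ is a positive multiple. So the sum is
nonzero.

It remains to exclude the case $b'=0$. The element $\eta=(\ad e_-)^{m-1}b$ is a nonzero
vector of weight zero in an irreducible $\mathfrak{sl}_2$-module of dimension $2m-1$. Hence
$\eta\in\h$ and $[e_+,[e_-,\eta]]=m(m-1)\,\eta$. Writing $\eta=\sum_iy_i\al_i$, we can state
this relation as
\begin{equation}\label{tree}
r_i\Big(2y_i-\sum_{j\sim i}y_j\Big)=m(m-1)\,y_i,\qquad i=1,\dots,n,
\end{equation}
where $j$ runs over the neighbors of $i$ in the Dynkin diagram. If $b'=0$, then $\eta'=0$,
and applying $\eta'$ to $v$ gives $y_n=(\om,\eta)=0$. Equations \eqref{tree} for
$i=n,\dots,5$ then imply $y_{n-1}=\dots=y_4=0$. The equation for $i=2$ becomes
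$2r_2\,y_2=m(m-1)\,y_2$. Here $2r_2=44$ for $E_6$ and $2r_2=98$ for $E_7$ \cite{b}. Neither
number is a product of two consecutive integers, so $y_2=0$. Finally, the equations for
$i=4$ and $i=3$ give $y_3=y_1=0$. This contradicts $\eta\ne0$ and completes the proof.
\end{proof}

\begin{cor}\label{cor:ypos}
The basic invariants $H_{(d_i)}$ have property \eqref{prop-y}.
\end{cor}

\begin{proof}
We have $(\ad a)^3=\ad a$ for all $a\in G\om$. Integrating \eqref{mapm} over the compact
orbit gives $\mathsf m(H_{(k)})=H_{(k-2)}$ for all $k\geqslant3$.
\end{proof}

\begin{remark}\label{rem:minus}
The first paragraph of the proof of Theorem~\ref{thm:pos} applies to any minuscule coweight
of any simple Lie algebra. For the first fundamental coweight in types $A$, $B$ and $D$,
formula \eqref{dh} shows that the $H_{(m)}$ are proportional to the complete symmetric
functions of the eigenvalues. These are the permanent-type invariants used in \cite{my}.
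Minuscule coweights are absent exactly in types $G_2$, $F_4$ and $E_8$.
\qed
\end{remark}

\begin{remark}\label{rem:credit}
Lemma~\ref{lem:matel} is a form of the known identification of the equivariant cohomology
of a minuscule flag variety with a minuscule representation; cf.\ \cite{g} and \cite{lt}.
The algebraic independence of the moments of a generic orbit was studied in \cite{gkt}. The
orbit of $\om$ is far from generic, so a separate argument was needed.
\qed
\end{remark}

\section{Shifts in types $F_4$ and $E_8$}\label{sec:F4E8}

Now let $\g$ be of type $F_4$ or $E_8$. The degrees of the basic invariants are
\[
2,6,8,12\qquad\text{and}\qquad2,8,12,14,18,20,24,30,
\]
respectively. Put $m_0=8$ for $F_4$ and $m_0=4$ for $E_8$. We begin with the cubic part of
the obstruction. In degree six it was already examined in \cite{y}.

\begin{prop}\label{prop:cubic}
Let $\mu,h\in\h$ be linearly independent and set $f=(\mu,X^3h)$. If
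$H\in\Sr^m(\g)^{\g}$ is nonzero and $f(\di)H=0$, then $m\leqslant m_0$.
\end{prop}

\begin{proof}
Set $Q=(A,A)$ and $P_k=\tr X^k$. Every quartic invariant is a multiple of $Q^2$, so
$P_4=\kappa\,Q\,P_2$ for a constant $\kappa$. Since $P_2$ is proportional to $Q$,
differentiation of this identity shows that the skew-symmetric operator
\[
C=X^3-\kappa\,Q\,X
\]
satisfies $\tr(C\ad b)=0$ for all $b\in\g$. Let $I\subset\CC[\g]$ be the ideal generated by
the matrix entries of $C$.

Consider the space of all $w\in\so(\g)$ such that $\tr(wC)(\di)\,H=0$. It is $G$-stable,
because $H$ is invariant, and it contains $\ad\g$. It also contains the operator
$w_0:y\mapsto(\mu,y)h-(h,y)\mu$, since $\tr(w_0C)=2f$. As $[\mu,h]=0$, the nonzero operator
$w_0$ is orthogonal to $\ad\g$. The orthogonal complement of $\ad\g$ in
$\so(\g)\cong\Lambda^2\g$ is irreducible, of dimension $1274$ for $F_4$ and $30380$ for
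$E_8$. Hence our space is the whole of $\so(\g)$, and so $f'(\di)H=0$ for all $f'\in I$.

The pairing between $\Sr^m(\g)^{\g}$ and the invariant polynomials of degree $m$ on $\g$ is
nondegenerate. The proposition therefore follows from the next lemma.

\begin{lem}\label{lem:ideal}
The ideal $I$ contains every homogeneous invariant polynomial of degree greater than $m_0$.
\end{lem}

\begin{proof}
For even $k\geqslant4$ the ideal contains
\begin{equation}\label{gam}
\Gamma_k=\tr(CX^{k-3})=P_k-\kappa\,Q\,P_{k-2}.
\end{equation}
By induction, $P_k$ is congruent to a multiple of $Q^{k/2}$ modulo $I$.

Next, the polynomials $P_{d_1},\dots,P_{d_n}$ generate $\CC[\g]^G$. On $\h$ they are the
power sums of the roots, and for $E_8$ this is the basic set given by Mehta \cite{me}. For
$F_4$, Mehta's basic set consists of the power sums $P_k^{\,l}$ of the long roots, with
$k=2,6,8,12$. We use the standard coordinates, in which the long roots are
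$\pm x_i\pm x_j$ and the short roots are $\pm x_i$ and
$\frac12(\pm x_1\pm x_2\pm x_3\pm x_4)$. The orthogonal involution
\[
\tau(x)=\tfrac1{\sqrt2}\,(x_1+x_2,\ x_1-x_2,\ x_3+x_4,\ x_3-x_4)
\]
normalizes the Weyl group, and $P_k=P_k^{\,l}+2^{-k/2}P_k^{\,l}\circ\tau$. For each basic
degree $k$, the invariants of degree $k$ modulo products of lower ones form a line, on which
$\tau$ acts by a sign. So $P_k\equiv(1\pm2^{-k/2})P_k^{\,l}$ modulo such products, and the
$P_k$ also form a basic set.

Thus every homogeneous invariant is congruent modulo $I$ to a multiple of a power of $Q$.
It remains to show that $Q^3\in I$ for $E_8$ and $Q^5\in I$ for $F_4$. For $A\in\h$ let
$n_j$ be the number of positive roots with $|\al(A)|=j$. If all $\al(A)$ are integers, then
$P_k(A)=2\sum_jn_j\,j^k$.

In type $E_8$ take $A$ to be a root. Then $Q=2$, $n_1=56$ and $n_2=1$, while $n_j=0$ for
$j>2$. So $P_2=120$, $P_4=144$ and $P_6=240$. This gives $\kappa=3/5$ and
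$\Gamma_6(A)=336/5\ne0$. The invariants of degree six are the multiples of $Q^3$, and hence
$Q^3\in I$.

In type $F_4$ we use three points, at which $n_j=0$ for $j>3$. Any of them gives
$\kappa=5/6$, and the values are
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|ccc|rrr}
A&Q&n_1&n_2&n_3&\frac12\Gamma_6&\frac12\Gamma_8&\frac12\Gamma_{10}\\ \hline
(1,1,0,0)&2&14&1&0&28&140&588\\
(2,0,0,0)&4&8&7&0&56&280&1176\\
(2,1,1,0)&6&12&6&2&504&5400&50904
\end{array}
\]
At these points the vector $\frac12(Q^2\Gamma_6,\ Q\,\Gamma_8,\ \Gamma_{10})$ takes the
values
\[
28\,(4,10,21),\qquad56\,(16,20,21),\qquad72\,(252,450,707),
\]
and
\[
\det\begin{pmatrix}4&10&21\\16&20&21\\252&450&707\end{pmatrix}=3920\ne0.
\]
So $I$ contains three linearly independent invariants of degree ten. The space of all such
invariants is spanned by $Q^5$, $Q^2P_6$ and $QP_8$. Therefore $Q^5\in I$.
\end{proof}

This completes the proof of the proposition.
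\end{proof}

We can now show that no shift operator gives generators of $\Ac_\mu$ from the center.

\begin{thm}\label{thm:neg}
Let $D_\mu$ be any shift operator, let $\mu\in\h$ be regular and let $z\in\Zr(\g)$. If
$D_\mu^{\,2}z$ commutes with all $T_h$, in particular if $D_\mu^{\,2}z\in\Ac_\mu$, then the
degree of $z$ is at most $8$ in type $F_4$ and at most $4$ in type $E_8$.
\end{thm}

\begin{proof}
The equivariant polynomial maps $\g\to\g$ are generated over the invariants by the
gradients of basic invariants \cite{k63}. Apart from $A$, these gradients have degree at
least five. So, modulo terms of degree at least five, $\vp\equiv(1+cQ)A$ for a constant
$c$. By \eqref{jx}, modulo such terms we have
\[
XJ\equiv(1+cQ)X,\qquad XJ^2\equiv(1+cQ)^2X,\qquad
\Psi\equiv2(1+cQ)^2X+\tfrac16X^3.
\]
Take $h\in\h$ not proportional to $\mu$. Since $(\mu,Xh)=0$, the series $\psi_{\mu,h}$
begins with the cubic term $\frac16f$, where $f=(\mu,X^3h)$.

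By \eqref{comm} with $p=2$ and \eqref{dsym}, we have
$\psi_{\mu,h}(\di)\,\varpi^{-1}(z)=0$. Assume that $z\ne0$, and let $H$ be the component of
$\varpi^{-1}(z)$ of top degree $m$. The component of degree $m-3$ in the last relation is
$\frac16f(\di)H=0$. By Proposition~\ref{prop:cubic}, $m\leqslant m_0$.
\end{proof}

\begin{cor}\label{cor:neg}
Let $\mu\in\g$ be regular semisimple.
\begin{itemize}
\item[\rm(i)] For any generators $H_i$ of $\Sr(\g)^{\g}$, homogeneous or not, some element
$\varpi(\di_\mu^{\,2}H_i)$ lies outside $\Ac_\mu$.
\item[\rm(ii)] For any basic invariants $H_1,\dots,H_n$, the elements
$\varpi(\di_\mu^{\,p}H_i)$ do not pairwise commute.
\item[\rm(iii)] No homogeneous invariant $H\ne0$ of degree greater than $m_0$ has property
\eqref{prop-y}.
\end{itemize}
\end{cor}

\begin{proof}
We may assume that $\mu\in\h$. Both Lie algebras have a basic invariant of degree $12$, so
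every generating set contains an element $H_i$ of degree greater than $m_0$. Apply
Theorem~\ref{thm:neg} with $\vp=A$ and $z=\varpi(H_i)$. It shows that
$\varpi(\di_\mu^{\,2}H_i)$ fails to commute with some $T_h$. By (A3), this proves (i).

For (ii) it is enough to check that $T_h$ belongs to the algebra generated by the
symmetrized shifts. The element $T_h$ is the symmetrization of its symbol, and the symbol
lies in $\overline\Ac_\mu$ by (A2) and (A3). So the symbol is a linear combination of
quadratic shifts and of products of two linear shifts. The linear shifts lie in $\h$, and
$\varpi$ is multiplicative on $\Sr(\h)$. This gives the claim.

For (iii), let $H$ have degree $k>m_0$ and property \eqref{prop-y}. Then
$\mathsf m(H)\in\ad\g\otimes\Sr^{k-3}(\g)$. Take $h\in\h$ not proportional to $\mu$. The
functional $w\mapsto(\mu,wh)$ on $\so(\g)$ vanishes on $\ad\g$. By \eqref{mapm} and
\eqref{fdi}, applying it to the first tensor factor of $\mathsf m(H)$ gives a nonzero
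multiple of $f(\di)H$, where $f=(\mu,X^3h)$. Hence $f(\di)H=0$, contrary to
Proposition~\ref{prop:cubic}.
\end{proof}

Theorem~\ref{thm:main} now follows from Theorem~\ref{thm:pos} and
Corollaries~\ref{cor:ypos} and~\ref{cor:neg}.

\end{document}
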